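\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bt}{\mathbf{t}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Up}{\mathbf{U}(\mathbf{n})}
\newcommand{\Gsl}{\mathfrak{sl}}

\title{Bar involutions for Fock spaces and tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chuang and Tan \cite{CT} that, when
the Fock space of $U_q(\widehat{\Gsl}_n)$ is restricted to a parabolic
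subalgebra, its canonical basis projects onto Lusztig's canonical bases of
tensor products of exterior powers. We compare the two bar involutions by
specialising their difference at $q=1$, after rescaling, and permuting the
runners of the abacus.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition numbers of quantized Schur algebras at a complex primitive
$n$-th root of unity can be read off from the Fock space of
$\U=U_q(\widehat{\Gsl}_n)$. Leclerc and Thibon \cite{LT1} construct a
canonical basis of this space, and Varagnolo and Vasserot \cite{VV} prove that
its coefficients $d_{\lambda\mu}(q)$ specialise to those numbers at $q=1$.
Several theorems reduce the calculation of these polynomials to smaller cases,
among them the row and column removal theorems of Chuang, Miyachi and Tan
\cite{CMT}, and the runner removal theorems of James and Mathas \cite{JM} and
of Fayers \cite{F}.

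In \cite{CT}, Chuang and Tan find a reduction to finite type. A composition
$\Bn=(n_1,\dots,n_r)$ of $n$ determines a subalgebra
$\Up\cong U_q(\Gsl_{n_1})\otimes\dots\otimes U_q(\Gsl_{n_r})$ of $\U$, over
which the Fock space $\F_s$ of charge $s$ is a direct sum of tensor products
$\F_\Bt$ of irreducible modules. Each $\F_\Bt$ has a canonical basis of its
own, due to Lusztig \cite{Lu}. Their main result \cite[Theorem 5.2]{CT} says
that, if the standard basis vector labelled by a partition $\mu$ lies in
$\F_\Bt$, then the component in $\F_\Bt$ of the Leclerc--Thibon vector
$G_s(\mu)$ is Lusztig's vector $G_\Bt(\mu)$.

The two bases are defined by involutions of quite different origin, and the
proof in \cite{CT} does not compare these directly. It is a double induction on
$\mu$, with varying charge, in two cases. One case uses the row removal theorem
of \cite{CMT} and a counterpart for tensor products. The other uses a
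combinatorial determination of the leading term of $f_kG_s(\lambda)$
\cite[Proposition 3.2]{CT}, together with the triangularity of the
$d_{\lambda\mu}(q)$ for the Jantzen order.

Here we prove the theorem, for all $\Bn$, $s$ and $\mu$, without any of these
ingredients (Theorem \ref{T:main}). We use only the basic facts that both
involutions commute with the Chevalley generators and are unitriangular for the
lexicographic order. Their difference is then a strictly triangular
intertwiner. At $q=1$ the support of an intertwiner is invariant under the Weyl
group of $\Up$, which permutes runners of the abacus. The lexicographic order
is not invariant, and this forces the difference to map $\F_\Bt$ into strictly
lower summands (Lemma \ref{L:key}). So the Leclerc--Thibon involution is block
triangular, with Lusztig's involutions as its diagonal blocks, and the theorem
follows at once.

The summands $\F_\Bt$, their description as tensor products and the order on
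them are taken from \cite{CT}. The realisation of the Weyl group by products of
exponentials is classical \cite[\S21.2]{Hu}, and our last step is the usual
uniqueness argument of Kazhdan and Lusztig \cite{KL}. The new step is Lemma
\ref{L:key}. It is similar in spirit to the uniqueness of the quasi-$R$-matrix
\cite[Theorem 4.1.2]{Lu}, but applies to maps that are not assumed to come from
elements of the algebra. We do not revisit the applications to positive
characteristic in \cite[\S6]{CT}.

The paper is arranged as follows. Section \ref{S:prelim} fixes notation and
states the two results that we quote. Section \ref{S:restrict} describes the
modules $\F_\Bt$. Section \ref{S:compare} contains the proof of the theorem,
followed by a short derivation of the product formula
\cite[Theorem 5.5]{CT}.

\section{Preliminaries}\label{S:prelim}

Throughout, $n\ge2$ and $s$ are integers, and $\Bn=(n_1,\dots,n_r)$ is a
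sequence of positive integers with sum $n$. Put $\sigma_j=n_1+\dots+n_j$ for
$0\le j\le r$. An additive map $T$ between $\C(q)$-vector spaces is
\emph{semilinear} if $T(c(q)m)=c(q^{-1})T(m)$ for all $c(q)\in\C(q)$.

\subsection{Partitions and abaci}
For a partition $\lambda$, let $\beta_s(\lambda)=\{\lambda_i+s-i\mid i\ge1\}$.
The collection $\B_s$ of all these sets consists of the $B\subseteq\Z$ for
which $B\cap\Z_{\ge0}$ and $\Z_{<0}\setminus B$ are finite and
$|B\cap\Z_{\ge0}|-|\Z_{<0}\setminus B|=s$. We draw $B$ as a set of beads on an
abacus with runners $0,\dots,n-1$, where position $in+k$ lies in row $i$ and on
runner $k$.

For distinct $B,C\in\B_s$ the symmetric difference $B\mathbin{\triangle}C$ is
finite, and we write
\[
C<B\quad\text{if}\quad\max(B\mathbin{\triangle}C)\in B.
\]
Under $\beta_s$ this is the lexicographic order on partitions, a total order
refining the dominance order. A semilinear endomorphism $\psi$ of a space whose
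basis is a subset of $\B_s$ is \emph{unitriangular} if, for each basis element
$B$, the vector $\psi(B)-B$ is a linear combination of sets $C<B$.

\subsection{Quantized enveloping algebras}
The $\C(q)$-algebra $\U=U_q(\widehat{\Gsl}_n)$ has the usual generators
$e_k,f_k,K_k^{\pm1}$ for $0\le k<n$. As in \cite{CT}, we use the coproduct
\[
\Delta(e_k)=e_k\otimes1+K_k^{-1}\otimes e_k,\quad
\Delta(f_k)=f_k\otimes K_k+1\otimes f_k,\quad
\Delta(K_k)=K_k\otimes K_k.
\]
Let $I=\{0,\dots,n-1\}\setminus\{\sigma_0,\dots,\sigma_{r-1}\}$. The generators
with $k\in I$ generate the subalgebra
$\Up\cong U_q(\Gsl_{n_1})\otimes\dots\otimes U_q(\Gsl_{n_r})$. These
conventions become those of \cite{Lu} on putting $v=q^{-1}$, $E_k=e_k$,
$F_k=f_k$ and $\tilde K_k=K_k^{-1}$.

\subsection{Fock spaces}
The Fock space $\F_s$ is the $\C(q)$-vector space with basis $\B_s$. Let $\CL$
be the $\Z[q]$-span of $\B_s$. For $B\subseteq\Z$ and $x\in\Z$, put
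\[
h_x(B)=|B\cap\{x-1\}|-|B\cap\{x\}|,
\]
and let $B^x$ be the image of $B$ under the transposition of $x-1$ and $x$.
Then $\U$ acts on $\F_s$ by
\begin{equation}\label{E:action}
\begin{gathered}
e_kB=\sum_{x:\,h_x(B)=-1}q^{-\sum_{y<x}h_y(B)}B^x,\qquad
f_kB=\sum_{x:\,h_x(B)=1}q^{\sum_{y>x}h_y(B)}B^x,\\
K_kB=q^{\sum_yh_y(B)}B,
\end{gathered}
\end{equation}
where $x$ and $y$ range over the integers congruent to $k$ modulo $n$.

Write $m\mapsto\overline m$ for the semilinear involution of Leclerc and
Thibon, transported to $\F_s$ by $\beta_s$. (Changing $s$ only relabels the
generators cyclically.) We need the following facts about it.

\begin{theorem}[{\cite[Theorems 3.2, 3.3 and 4.1]{LT1}, \cite[\S7]{LT2}}]
\label{T:LT}
The involution $m\mapsto\overline m$ commutes with every $e_k$ and $f_k$, and
is unitriangular. For each partition $\mu$ it fixes a unique vector
$G_s(\mu)\in\beta_s(\mu)+q\CL$.
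\end{theorem}

The coefficient of $\beta_s(\lambda)$ in $G_s(\mu)$ is denoted
$d_{\lambda\mu}(q)$, or $d^{\,n}_{\lambda\mu}(q)$ when $n$ varies.

\subsection{Tensor products of based modules}
Let $M_1,\dots,M_d$ be finite-dimensional irreducible $\Up$-modules of type
$1$, and let $b_i$ range over the canonical basis of $M_i$. The
quasi-$R$-matrix of $\Up$ \cite[Theorem 4.1.2]{Lu} has the form
\begin{equation}\label{E:theta}
\Theta=1\otimes1+\sum_p u_p^-\otimes u_p^+,
\end{equation}
where $u_p^-\in\Up$ and each $u_p^+$ is a nonempty product of generators $e_k$
with $k\in I$. Lusztig's semilinear map $\psi$ on
$M_1\otimes\dots\otimes M_d$ is defined recursively by
\begin{equation}\label{E:psi}
\psi(b_1)=b_1,\qquad
\psi(b_1\otimes\dots\otimes b_i)
=\Theta\bigl(\psi(b_1\otimes\dots\otimes b_{i-1})\otimes b_i\bigr).
\end{equation}

\begin{theorem}[{\cite[\S27.3]{Lu}}]\label{T:Lu}
The map $\psi$ is an involution commuting with $e_k$ and $f_k$ for all
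$k\in I$. For each $(b_1,\dots,b_d)$ it fixes a unique vector
$b_1\diamond\dots\diamond b_d$ which is congruent to
$b_1\otimes\dots\otimes b_d$ modulo the $q\Z[q]$-span of all such tensors.
\end{theorem}

The vectors $b_1\diamond\dots\diamond b_d$ form the canonical basis of the
tensor product.

\section{Restriction to a parabolic subalgebra}\label{S:restrict}

We recall from \cite[\S4]{CT} the objects that appear in the theorem. Cut each
row of the abacus into the \emph{sections}
\[
Z_{i,j}=\{in+k\mid\sigma_{j-1}\le k<\sigma_j\}\qquad(i\in\Z,\ 1\le j\le r).
\]
These are disjoint intervals covering $\Z$, and we order them as they occur in
$\Z$. The \emph{type} of $B\in\B_s$ is the function
$(i,j)\mapsto|B\cap Z_{i,j}|$. Two types differ in only finitely many sections.
We order types totally by writing $\Bu<\Bt$ if $\Bu(i,j)<\Bt(i,j)$ at the last
section where they differ.

For a type $\Bt$, let $\B_\Bt$ be the finite set of all $B\in\B_s$ of that
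type, let $\F_\Bt$ be its span, and let
$\CP_\Bt=\{\mu\mid\beta_s(\mu)\in\B_\Bt\}$. If $k\in I$ and
$x\equiv k\pmod n$, then $x-1$ and $x$ lie in the same section. Hence
$\F_s=\bigoplus_\Bt\F_\Bt$ as $\Up$-modules. We write
$\pi_\Bt:\F_s\to\F_\Bt$ for the projection.

Let $V_m$ be the natural $U_q(\Gsl_m)$-module. The canonical basis
$\{v_X\}$ of $\bigwedge^dV_m$ is indexed by the $d$-element subsets $X$ of
$\{0,\dots,m-1\}$. The generator $e_k$ replaces $k$ by $k-1$ in $X$, and $f_k$
replaces $k-1$ by $k$, each giving zero when the move is impossible; also
$K_kv_X=q^{h_k(X)}v_X$. So the irreducible $\Up$-module
\[
M_i={\textstyle\bigwedge^{\Bt(i,1)}}V_{n_1}\otimes\dots\otimes
{\textstyle\bigwedge^{\Bt(i,r)}}V_{n_r}
\]
has a canonical basis indexed by the possible configurations of beads in row
$i$ of a set of type $\Bt$. Let $b_i(B)$ be the basis vector given by row $i$
of $B\in\B_\Bt$.

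Choose $a\le c$ so that, in type $\Bt$, the rows $i<a$ are full and the rows
$i>c$ are empty. Then
\begin{equation}\label{E:iso}
\F_\Bt\longrightarrow M_a\otimes\dots\otimes M_c,\qquad
B\longmapsto b_a(B)\otimes\dots\otimes b_c(B)
\end{equation}
is a bijection on bases. It is $\Up$-linear: under the iterated coproduct,
$e_k$ acts on one factor with $K_k^{-1}$ on all earlier factors, and $f_k$ acts
on one factor with $K_k$ on all later factors, and this is exactly
\eqref{E:action}.

We identify the two sides of \eqref{E:iso}, and write $\psi_\Bt$ for Lusztig's
involution on $\F_\Bt$. The choice of $a$ and $c$ is immaterial, since full and
empty rows give trivial modules. For $\mu\in\CP_\Bt$, Lusztig's canonical basis
vector
\[
G_\Bt(\mu)=\sum_{\lambda\in\CP_\Bt}d^{\,\Bt}_{\lambda\mu}(q)\,\beta_s(\lambda)
\]
is the unique $\psi_\Bt$-invariant element of $\F_\Bt$ lying in
$\beta_s(\mu)+q\CL$.

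\begin{lemma}\label{L:tri}
The involution $\psi_\Bt$ is unitriangular.
\end{lemma}

\begin{proof}
The rule defining $<$ also orders the configurations on rows $a,\dots,i$, and
we follow the recursion \eqref{E:psi} by induction on $i$, the case $i=a$ being
trivial. The term $1\otimes1$ of \eqref{E:theta} leaves row $i$ unchanged, so
by induction it contributes the original configuration plus a combination of
smaller ones. Every other nonzero term moves beads of row $i$ to the left. As
row $i$ is the last row, such a term involves only smaller configurations.
\end{proof}

\section{Comparison of canonical bases}\label{S:compare}

For $k\in I$, let $w_k$ be the permutation of $\Z$ which interchanges runners
$k-1$ and $k$; that is, it swaps $x-1$ and $x$ for every $x\equiv k\pmod n$.
The $w_k$ generate a group
$W\cong\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_r}$ whose orbits on
$\Z$ are the sections. In particular $W$ acts on each $\B_\Bt$.

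\begin{lemma}\label{L:key}
Let $T:\F_\Bt\to\F_\Bu$ be a nonzero semilinear map commuting with $e_k$ and
$f_k$ for all $k\in I$. Suppose that, for each $B\in\B_\Bt$, the vector $T(B)$
is a linear combination of sets $C<B$. Then $\Bu<\Bt$.
\end{lemma}

\begin{proof}
The matrix of $T$ is finite. After multiplying $T$ by an integer power of
$q-1$, which preserves the hypotheses, we may assume that its entries are
regular at $q=1$ and do not all vanish there. Evaluating them at $q=1$ gives a
nonzero linear map $T_1:\C\B_\Bt\to\C\B_\Bu$. Since $q$ and $q^{-1}$ have the
same specialisation, $T_1$ commutes with the specialisations of $e_k$ and $f_k$
for $k\in I$. By \eqref{E:action}, these are
\[
\dot e_k=\sum_{x\equiv k}L_x\qquad\text{and}\qquad
\dot f_k=\sum_{x\equiv k}R_x,
\]
where $L_x$ moves a bead from $x$ to $x-1$ and $R_x$ moves a bead from $x-1$ to
$x$, each giving zero when the move is impossible. Only finitely many terms act
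nontrivially on $\C\B_\Bt$ or $\C\B_\Bu$.

The pairs $\{x-1,x\}$ with $x\equiv k$ are disjoint, so operators belonging to
different $x$ commute. Hence $T_1$ commutes with
\[
\exp(\dot e_k)\exp(-\dot f_k)\exp(\dot e_k)
=\prod_{x\equiv k}(1+L_x)(1-R_x)(1+L_x).
\]
The factor indexed by $x$ fixes $B$ if $B^x=B$, and otherwise acts on the span
of $B$ and $B^x$ by
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
So the product sends each $B$ to $\pm w_kB$. It follows that if $C$ occurs in
$T_1(B)$, then $wC$ occurs in $T_1(wB)$, and hence in $T(wB)$, for every
$w\in W$. As $T_1\neq0$, there exist $B\in\B_\Bt$ and $C\in\B_\Bu$ such that
\begin{equation}\label{E:allw}
wC<wB\quad\text{for all }w\in W.
\end{equation}

In particular $B\ne C$. Let $Z$ be the last section in which $B$ and $C$
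differ. Suppose that $Z$ contains some $x\in C\setminus B$, and choose $w\in W$
with $wx=\max Z$. Since $w$ preserves every section, $wx$ is the largest
element of $wB\mathbin{\triangle}wC$. But $wx\in wC$, contradicting
\eqref{E:allw}. Thus $C\cap Z\subsetneq B\cap Z$. As $B$ and $C$ agree in all
later sections, $\Bu<\Bt$.
\end{proof}

\begin{prop}\label{P:bar}
For every type $\Bt$ and every $m\in\F_\Bt$,
\[
\overline m-\psi_\Bt(m)\in\bigoplus_{\Bu<\Bt}\F_\Bu.
\]
\end{prop}

\begin{proof}
For a type $\Bu$, consider the semilinear map
$m\mapsto\pi_\Bu(\overline m-\psi_\Bt(m))$ from $\F_\Bt$ to $\F_\Bu$. It
commutes with $e_k$ and $f_k$ for $k\in I$, by Theorems \ref{T:LT} and
\ref{T:Lu}. It sends each $B$ to a combination of sets $C<B$, because both
involutions are unitriangular. By Lemma \ref{L:key} it is zero unless
$\Bu<\Bt$.
\end{proof}

\begin{theorem}[Chuang--Tan]\label{T:main}
For every type $\Bt$ and every $\mu\in\CP_\Bt$,
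\[
\pi_\Bt(G_s(\mu))=G_\Bt(\mu).
\]
In other words, $d_{\lambda\mu}(q)=d^{\,\Bt}_{\lambda\mu}(q)$ whenever
$\lambda,\mu\in\CP_\Bt$.
\end{theorem}

\begin{proof}
Let $\Bu$ be the largest type for which $g=\pi_\Bu(G_s(\mu))$ is nonzero. By
Proposition \ref{P:bar}, applied to each component of $G_s(\mu)$,
\[
g=\pi_\Bu\bigl(\overline{G_s(\mu)}\bigr)=\psi_\Bu(g).
\]
Let $B$ be the largest set occurring in $g$. Since $\psi_\Bu$ is unitriangular,
the nonzero coefficient of $B$ in $g$ is invariant under $q\mapsto q^{-1}$, so
it does not lie in $q\Z[q]$. As $G_s(\mu)\in\beta_s(\mu)+q\CL$, this forces
$B=\beta_s(\mu)$, and hence $\Bu=\Bt$. Therefore $g$ is a $\psi_\Bt$-invariant
element of $\F_\Bt$ lying in $\beta_s(\mu)+q\CL$; that is, $g=G_\Bt(\mu)$.
\end{proof}

Lemma \ref{L:key} also gives the product formula of \cite{CT}, with no need to
factorise the quasi-$R$-matrix. For $B\in\B_\Bt$, let $B^{(j)}$ be the set
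displayed on the $n_j$-abacus formed by runners
$\sigma_{j-1},\dots,\sigma_j-1$. Its charge $s_j$, and its type $\Bt_j$ for the
composition $(n_j)$, depend only on $\Bt$. For $\lambda\in\CP_\Bt$, define the
partition $\lambda^{(j)}$ by
$\beta_{s_j}(\lambda^{(j)})=\beta_s(\lambda)^{(j)}$. When $n_j=1$, we take
$\F_{\Bt_j}$ to be the line spanned by $B^{(j)}$, with $\psi_{\Bt_j}$ fixing
this vector, and we put $d^{\,1}_{\lambda\mu}(q)=\delta_{\lambda\mu}$.

\begin{cor}[{\cite[Theorem 5.5]{CT}}]
For all $\lambda,\mu\in\CP_\Bt$,
\[
d^{\,n}_{\lambda\mu}(q)=\prod_{j=1}^r d^{\,n_j}_{\lambda^{(j)}\mu^{(j)}}(q).
\]
\end{cor}

\begin{proof}
By \eqref{E:action}, the map $B\mapsto B^{(1)}\otimes\dots\otimes B^{(r)}$
identifies the $\Up$-module $\F_\Bt$ with the external tensor product of the
$\F_{\Bt_j}$. The semilinear map
$\psi'=\psi_{\Bt_1}\otimes\dots\otimes\psi_{\Bt_r}$ commutes with $e_k$ and
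$f_k$ for $k\in I$. It is unitriangular, because $C^{(j)}\le B^{(j)}$ for all
$j$ implies $C\le B$. Lemma \ref{L:key} with $\Bu=\Bt$ shows that
$\psi'-\psi_\Bt=0$. Hence $G_\Bt(\mu)=\bigotimes_jG_{\Bt_j}(\mu^{(j)})$ by
uniqueness. Compare coefficients, and apply Theorem \ref{T:main} to $\Bn$ and
to each $(n_j)$ with $n_j\ge2$.
\end{proof}

\end{document}
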